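\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Linear circuits are not optimal\\ over any finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite field we construct a matrix $A$ whose linear map can be
evaluated with fewer gates if products of computed values are allowed.
The saving survives taking direct sums: the block diagonal matrices with
$m$ copies of $A$ have arithmetic circuits of bounded depth which are
smaller, by a constant factor, than all their linear circuits. It follows
that linear circuits are optimal for linear maps exactly over the infinite
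fields. To our knowledge, the only finite field for which the question had
been decided is $\F_2$.
\end{abstract}

\section*{Introduction}

A \emph{circuit} over a field $\F$ is a sequence of $\F$-valued functions
which begins with the variables and in which every further member, called a
\emph{gate}, has the form $\alpha s+\beta s'$ or $ss'$. Here $s,s'$ are
earlier members, the \emph{parents} of the gate, and $\alpha,\beta\in\F$.
The circuit is \emph{linear} if no products occur. It \emph{computes} a
family of functions if each of them is a scalar multiple of a member. For a
matrix $A$ let $C(A)$ be the least number of gates in a circuit computing
the coordinates of $x\mapsto Ax$, and let $L(A)$ be the same number for
linear circuits. Over $\F_2$ we are comparing circuits of XOR and AND gates
with circuits of XOR gates alone.

Obviously $C(A)\le L(A)$. Over an infinite field equality holds, because
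every gate can be replaced by its linear part, see \cite[Chapter 13]{BCS}.
This argument breaks down over a finite field, where a function does not
determine its polynomial. Whether non-linear gates can help to compute
linear maps over finite fields is a basic question of circuit complexity;
see \cite{JSch,JSer} for the question and its variants.

For $\F_2$ it was answered very recently in \cite{NL}. It is shown there
that AND gates do help. The matrices are generated by a randomized
algorithm, and the lower bound is obtained by counting. The construction
rests on the fact that a product of two linear forms over $\F_2$ has a
non-trivial linear part. Over larger fields this is false.

We settle the question for all finite fields. Write $A^{\oplus m}$ for the
block diagonal matrix with $m$ blocks equal to $A$.

\begin{Thm}\label{thm1}
For every prime power $q$ there is a matrix $A$ over $\F_q$ such that
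\[ L(A^{\oplus m})\ge m\,\bigl(C(A)+1\bigr)\qquad\mbox{for all } m\ge1 . \]
Hence there is $\varepsilon=\varepsilon(q)>0$ such that $A^{\oplus m}$ has a
circuit with some number $s_m$ of gates and of depth independent of $m$,
while all its linear circuits have at least $(1+\varepsilon)s_m$ gates.
\end{Thm}

The second sentence follows from the first by taking $m$ copies of an
optimal circuit for $A$. For $q=2$, the new feature is that a constant
factor is attained by the direct powers of one fixed matrix. This family is
explicit, and the non-linear circuits have bounded depth.

The proof is elementary. We take many products $uv$, where $u$ has degree
$q-1$ and $v$ has degree $1$. Since $a^q=a$ on $\F_q$, some combinations of
these products are linear functions. We feed the products into a linear
network which forms only such combinations. A linear circuit for the same
map has to replace each product by a linear form, and we show that no
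consistent replacement is as cheap as the products themselves.

\section*{The construction}

Let $\F=\F_q$. Throughout, $n$ is an integer which is sufficiently large in
terms of $q$, and implied constants depend only on $q$. Put
\[ k=n^q,\qquad K=k^{100},\qquad N=3K^2,\qquad \rho=400,\qquad R=17\rho k^2 . \]
Let $\cL$, $\cU$ and $\cF$ be the spaces of those functions of
$x=(x_1,\dotsc,x_n)\in\F^n$ which are given by homogeneous polynomials of
degree $1$, $q-1$ and $q$, respectively. Then $\dim\cF\le k$. For $a\in\cL$
we have
\begin{equation}\label{frob}
a^{q-1}\cdot a=a ,
\end{equation}
so $\cL\subseteq\cF$.

Take $u_1,\dotsc,u_K\in\cU$ and $v_1,\dotsc,v_K\in\cL$ as in Lemma
\ref{generic} below. Let $E=\{1,\dotsc,K\}^2$. The rows and columns of this
grid are called \emph{lines}. For $e=(i,j)\in E$ put $f_e=u_iv_j\in\cF$, and
let
\[ \cD=\Bigl\{\,\lambda\in\F^E \Bigm| \sum_{e\in E}\lambda_ef_e\in\cL\,\Bigr\}. \]
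This space is non-zero because $K^2>k$. Write down a basis of $\cD$, and do
so $N$ times in succession. We obtain a list $\lambda^1,\dotsc,\lambda^J$
which consists of $N$ \emph{rounds}. Let
$\ell_h=\sum_e\lambda^h_ef_e\in\cL$. With new variables $t_{e,h}$, where
$e\in E$ and $1\le h\le J$, define the linear forms
\begin{equation}\label{forms}
y_h=\ell_h(x)+\sum_{e\in E}\lambda^h_e\,(t_{e,1}+\dots+t_{e,h})
\qquad(h=1,\dotsc,J).
\end{equation}
Let $A$ be the matrix of these forms, and let $B$ be its submatrix formed by
the columns of the variables $t_{e,h}$.

We will compare both $C(A)$ and $L(A^{\oplus m})/m$ with $L(B)+2K^2$.

\section*{Preliminary facts}

This section recalls the transposition principle and then chooses the
functions $u_i$ and $v_j$. All vector spaces are finite-dimensional over
$\F$. For a matrix $G$ let $r(G)$ and $c(G)$ be the numbers of its non-zero
rows and columns. The first lemma is well known, see
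\cite[Chapter 13]{BCS}.

\begin{lem}\label{transp}
$L(G^T)+c(G)=L(G)+r(G)$.
\end{lem}

\begin{proof}
Take an optimal linear circuit for $G$. Substitute $0$ for the variables of
the zero columns and remove the gates which are no longer needed. This
leaves a weighted acyclic graph with $c(G)$ sources and $g\le L(G)$ gates of
in-degree $2$. For each non-zero row attach a new sink by one weighted edge.
The entries of $G$ are the weighted path sums, so the reversed graph computes
$G^T$. A source or gate of out-degree $d\ge1$ now costs $d-1$ gates. Hence
$L(G^T)\le(2g+r(G))-(g+c(G))\le L(G)+r(G)-c(G)$. The opposite inequality
follows by symmetry.
\end{proof}

\begin{lem}\label{affine}
Let $\beta\colon X\times Y\to Z$ be bilinear, and let $g\colon X\to Z$ and
$g'\colon Y\to Z$ be affine. For independent uniform $\xi\in X$ and
$\eta\in Y$,
\[ \Pr\bigl[\beta(\xi,\eta)+g(\xi)+g'(\eta)=0\bigr]\le
   \Pr\bigl[\beta(\xi,\eta)=0\bigr]. \]
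\end{lem}

\begin{proof}
Let $\chi$ be a non-trivial additive character of $\F$. The left side is the
average over $\varphi\in Z^*$ of the mean of
$\chi\circ\varphi\bigl(\beta(\xi,\eta)+g(\xi)+g'(\eta)\bigr)$. In suitable
coordinates $\varphi\circ\beta=\xi_1\eta_1+\dots+\xi_r\eta_r$. So this mean
has absolute value at most $q^{-r}$, and it equals $q^{-r}$ if $g=g'=0$.
\end{proof}

The next lemma is the place where (\ref{frob}) is used.

\begin{lem}\label{rank}
Let $\Lambda\colon\cF\to W$ be a linear map which is injective on $\cL$, and
let $s=\lfloor\sqrt{n/(2q)}\rfloor$. For independent uniform $u\in\cU$ and
$v\in\cL$,
\[ \Pr\bigl[\Lambda(uv)=0\bigr]\le\delta:=2\,(3/4)^s . \]
\end{lem}

\begin{proof}
For $v\in\cL$ define $T_v\colon\cU\to W$ by $T_v(u)=\Lambda(uv)$. Let $S$ be
the set of those $v$ for which $T_v$ has rank at most $s$, and let $V$ be
the span of $S$. If $V$ has codimension at least $s$ in $\cL$, then the
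probability is at most $\Pr[v\in V]+q^{-s}\le2q^{-s}\le\delta$. So assume
that $\dim V>n-s$.

We construct $w_i\in S$, $p_i\in\cU$ and $\varphi_i\in W^*$ for
$i=1,\dotsc,s$ such that
\begin{equation}\label{triang}
\varphi_i\Lambda(p_iw_i)=1,\qquad
\varphi_l\Lambda(p_jw_i)=0\quad\mbox{if } j>i \mbox{ or } l>i .
\end{equation}
Suppose that $w_1,\dotsc,w_{i-1}$ have been chosen. Let $P$ be the
intersection of the kernels, and $Q$ the sum of the images, of
$T_{w_1},\dotsc,T_{w_{i-1}}$. The codimension of $P$ and the dimension of
$Q$ are at most $s^2$. Hence $V$ has a subspace $V'$ with
$\Lambda(V')\cap Q=0$ and
\[ \dim V'\ge n-s-s^2>(q-1)s^2 . \]
For $a\in V'$, the condition $a^{q-1}\in P$ is a system of at most $s^2$
homogeneous equations of degree $q-1$ in the coordinates of $a$. By
Chevalley's theorem \cite[Chapter 6]{LN} it has a solution $a\ne0$. Put
$p_i=a^{q-1}$. By (\ref{frob}) we have $T_a(p_i)=\Lambda(a)\notin Q$. Since
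$a$ lies in the span of $S$, some $w_i\in S$ satisfies
$T_{w_i}(p_i)\notin Q$. Choose $\varphi_i$ which vanishes on $Q$ and takes
the value $1$ on $T_{w_i}(p_i)$. This gives (\ref{triang}).

Write $u=u'+\sum_j\mu_jp_j$ and $v=v'+\sum_i\nu_iw_i$, where $u',v',\mu,\nu$
are independent and uniform. Apply Lemma \ref{affine} for fixed $u'$ and
$v'$. It shows that our probability is at most the probability that
\[ \sum_{i=1}^s\nu_i\sum_{j=1}^s\mu_j\,\varphi_l\Lambda(p_jw_i)=0
   \qquad(l=1,\dotsc,s). \]
By (\ref{triang}) this is a triangular system in $\nu$, with diagonal entries
$\mu_i+\sum_{j<i}\mu_j\varphi_i\Lambda(p_jw_i)$. These entries are
independent and uniform, and the rank of the system is at least the number
of non-zero ones. So the probability is at most
$\bigl(\frac1q+(1-\frac1q)\frac1q\bigr)^s\le(3/4)^s$.
\end{proof}

A \emph{relation} in an indexed family of vectors is a vanishing linear
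combination, with non-zero coefficients, of a non-empty subfamily. Its
\emph{length} is the size of the subfamily.

\begin{lem}\label{generic}
The functions $u_i\in\cU$ and $v_j\in\cL$ can be chosen so that the following
holds. Let $W$ be any vector space, and let
$\Lambda_1,\dotsc,\Lambda_4\colon\cF\to W$ be linear maps such that
\begin{equation}\label{indep}
a_1,\dotsc,a_4\in\cL \mbox{ and } \sum_{c=1}^4\Lambda_c(a_c)=0
\quad\mbox{imply}\quad a_1=0 .
\end{equation}
Then at most $2R$ lines cover all $e\in E$ for which $\Lambda_1(f_e)$ occurs
in a relation of length at most $\rho$ in the family
$\bigl(\Lambda_c(f_{e'})\bigr)_{1\le c\le4,\ e'\in E}$.
\end{lem}

\begin{proof}
Choose all $u_i$ and $v_j$ independently and uniformly. The hypothesis and
the conclusion depend only on the kernel of the map $\cF^4\to W$ given by the
$\Lambda_c$. There are at most $q^{16k^2}$ possible kernels. Fix one for
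which (\ref{indep}) holds, and put $T=17k^2$, so that $R=\rho T$.

If the conclusion fails, we can pick $T$ relations of length at most $\rho$
one after another, in such a way that the $d$-th relation contains a term
$\Lambda_1(u_{i_d}v_{j_d})$ whose row $i_d$ and column $j_d$ do not occur in
the earlier relations. There are at most $(4qK^2)^{\rho T}$ ways to specify
the indices and coefficients of such a sequence, together with the marked
terms.

Fix one specification. Reveal first all the unmarked $u_i$ and $v_j$, and
then the pairs $(u_{i_d},v_{j_d})$ for $d=1,\dotsc,T$. As a condition on the
$d$-th pair $(u,v)$, the $d$-th relation reads $\Lambda(uv)+g(u)+g'(v)=0$.
Here $g$ and $g'$ are affine maps which are already determined, and
$\Lambda=\sum_c\alpha_c\Lambda_c$ with $\alpha_1\ne0$. By (\ref{indep}) the
map $\Lambda$ is injective on $\cL$. So by Lemmas \ref{affine} and
\ref{rank} all $T$ relations hold with probability at most $\delta^T$.

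Since $K$ is a fixed power of $n$, we have $(4qK^2)^\rho\delta\le1/q$ for
large $n$. Thus the total probability of failure is at most
$q^{16k^2-T}<1$.
\end{proof}

Some of the maps $\Lambda_2,\Lambda_3,\Lambda_4$ may be zero, so the lemma
also applies to fewer than four maps. For a single map, (\ref{indep}) says
that it is injective on $\cL$.

\section*{A circuit with products}

\begin{prop}\label{upper}
$C(A)\le L(B)+2K^2+2kK$.
\end{prop}

\begin{proof}
Each $u_i$ and each $v_j$ can be computed monomial by monomial with at most
$qn^{q-1}\le k$ gates. With $2K^2$ further gates we obtain all the products
$f_e$ and all the sums $t_{e,1}+f_e$. Now run an optimal linear circuit for
$B$ with $t_{e,1}+f_e$ in place of $t_{e,1}$. It computes
\[ \sum_{e\in E}\lambda^h_e\,(f_e+t_{e,1}+\dots+t_{e,h})=y_h
   \qquad(h=1,\dotsc,J). \qedhere \]
\end{proof}

\section*{Bounding the linear circuits}

\begin{prop}\label{lower}
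$L(A^{\oplus m})\ge m\,\bigl(L(B)+2K^2+K^{1.96}\bigr)$ for all $m\ge1$.
\end{prop}

\begin{proof}
We first separate the cost of $B$ from the rest. Let $\gamma$ be the number
of proportionality classes of non-zero columns of $B$ which do not contain a
unit vector. By (\ref{forms}), the column of $t_{e,h}$ is the column of
$t_{e,h+1}$ (zero if $h=J$) plus a multiple of the $h$-th unit vector.
Computing the columns in decreasing order of $h$, we see that
$L(B^T)\le\gamma$. No row of $B$ is zero, so Lemma \ref{transp} gives
$L(B)\le\gamma+c(B)-J$. Define $g$ by
$L\bigl((A^{\oplus m})^T\bigr)=m\gamma+g$. Then, again by Lemma \ref{transp},
\begin{equation}\label{split}
L(A^{\oplus m})\ge m\gamma+g+m\,c(B)-mJ\ge m\,L(B)+g .
\end{equation}

Take an optimal linear circuit for $(A^{\oplus m})^T$. We regard its members
as column vectors, the variables being the unit vectors. It has $m\gamma$
different gates which are proportional to columns of $B^{\oplus m}$. Treat
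these gates as new variables. The other $g$ gates then form a linear circuit
which expresses each of the $mn$ columns belonging to the $x$-variables as a
combination of unit vectors and columns of $B^{\oplus m}$. Let $G$ be the
matrix of the coefficients. It has $mn$ rows, and $L(G)\le g$.

Denote by $x^{(b)}$ the $x$-variables of the $b$-th block, and by $W$ the
space of linear forms in $x^{(1)},\dotsc,x^{(m)}$. The columns of $G$ are
elements of $W$. There is one, $\eta_{b,h}$, for each unit vector and one,
$\tau_{b,e,h}$, for each column of $B^{\oplus m}$. The definition of $G$ says
that
\begin{equation}\label{defect}
\ell_h(x^{(b)})=\eta_{b,h}+\sum_{e\in E}\lambda^h_e\,
(\tau_{b,e,1}+\dots+\tau_{b,e,h})
\end{equation}
for all $b$ and $h$. Let $w_b$ be the number of non-zero forms among the
$\eta_{b,h}$ and $\tau_{b,e,h}$ with first index $b$. Lemma \ref{transp}
yields
\begin{equation}\label{budget}
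L(G^T)+\sum_{b=1}^m w_b\le g+mn .
\end{equation}

Renumber the blocks so that $w_b<N$ holds exactly for $b=1,\dotsc,m'$, and
consider such a block. There is a round such that $\eta_{b,h}$ and all
$\tau_{b,e,h}$ vanish for every $h$ in this round. Let $\sigma_{b,e}$ be the
sum of the $\tau_{b,e,h}$ over all $h$ preceding that round. A round is a
basis of $\cD$, so (\ref{defect}) shows that
\[ \sum_{e\in E}\lambda_e\sigma_{b,e}
   =\Bigl(\sum_{e\in E}\lambda_ef_e\Bigr)(x^{(b)})
   \qquad\mbox{for all }\lambda\in\cD . \]
Therefore $a+\sum_e\mu_ef_e\mapsto a(x^{(b)})+\sum_e\mu_e\sigma_{b,e}$, where
$a\in\cL$, is a well-defined linear map. Extend it to a linear map
$\Lambda_b\colon\cF\to W$. Then $\Lambda_b(f_e)=\sigma_{b,e}$, the map
$\Lambda_b$ is injective on $\cL$, and the spaces $\cL_b=\Lambda_b(\cL)$ form
a direct sum.

By Lemma \ref{generic}, at least $K^2-2RK$ of the forms $\sigma_{b,e}$ of the
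block $b$ are non-zero. So all of them can be obtained from the
$\tau_{b,e,h}$ with at most $w_b-(K^2-2RK)$ additions. Together with
(\ref{budget}), this gives a linear circuit which computes $\Lambda_b(f_e)$
for all $b\le m'$ and $e\in E$, and whose number of members, the $mn$
variables included, is at most
\begin{equation}\label{members}
g+2mn-N(m-m')-m'(K^2-2RK).
\end{equation}

It remains to bound the size of such a circuit from below. From now on only
the blocks $1,\dotsc,m'$ are considered. For a set $X$ of blocks put
$U_X=\sum_{b\in X}\Lambda_b(\cF)$, so that $\dim U_X\le k|X|$. A \emph{cell}
is a pair $(b,e)$, and its \emph{form} is $\Lambda_b(f_e)$. A cell is
\emph{dirty} if it occurs in a relation of length at most $4$ in the family
of the forms of all cells.

\begin{lem}\label{dirty}
At most $9m'K^{1.96}$ cells are dirty.
\end{lem}

\begin{proof}
Call a block \emph{heavy} if it has more than $2K^{1.7}$ dirty cells. Choose
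a random set $X$ which contains each block independently with probability
$\theta=k^{-5}$. Call a block $b$ \emph{exposed} if $U_X$ contains a vector
of $\bigoplus_c\cL_c$ which has at most four non-zero components, the $b$-th
among them. The span of these vectors has a basis consisting of at most
$k|X|$ of them, so at most $4k|X|$ blocks are exposed. We show that a heavy
block $b$ is exposed with probability at least $1/2$.

The block $b$ has $K^{0.7}=k^{70}$ dirty cells no two of which lie on a
common line. For each of them fix a relation of length at most $4$ in which
it occurs. Let the \emph{trace} of the cell be the set of blocks other than
$b$ involved in this relation. Put $P=8R\theta^{-3}=O(k^{17})$, so that
$4!\,P^4<k^{70}$. Pad every trace to a set of size $4$ by adding new elements
of its own. By the sunflower lemma \cite{ER}, more than $4!\,(P-1)^4$
different sets of size $4$ include $P$ sets whose pairwise intersections all
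coincide. So there are $P$ of our cells such that any two of their traces
intersect in the same set $Y$, where $|Y|\le3$.

Say that one of these $P$ cells \emph{survives} if its trace is contained in
$X\cup Y$. These events are independent, and each has probability at least
$\theta^3$. The expected number of surviving cells is thus at least $8R$. By
Chebyshev's inequality, more than $2R$ cells survive with probability at
least $1/2$.

Suppose that this happens. Consider $\Lambda_b$ and the $\Lambda_c$ with
$c\in Y$ as maps into $W/U_X$. Each surviving cell occurs in a relation of
length at most $4$ for these maps, and the surviving cells cannot be covered
by $2R$ lines. By Lemma \ref{generic}, condition (\ref{indep}) must fail,
with $\Lambda_b$ in the role of $\Lambda_1$. This means that $b$ is exposed.

Taking expectations, we see that there are at most
$8k\theta m'=8m'K^{-0.04}$ heavy blocks. Hence at most
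$8m'K^{1.96}+2m'K^{1.7}$ cells are dirty.
\end{proof}

\begin{lem}\label{hard}
A linear circuit which computes the forms of all cells has at least
$m'(K^2+K^{1.97})$ members.
\end{lem}

\begin{proof}
We may assume that $m'\ge1$, that no member is zero and that no two members
are proportional. The forms of the cells which are not dirty are non-zero and
pairwise non-proportional. In each block at most $k$ of them are proportional
to variables. Every other one is proportional to a gate of its own, and we
call these gates \emph{regular}. By Lemma \ref{dirty} there are at least
$m'(K^2-10K^{1.96})$ regular gates. Let $H$ be the set of all other members.
It suffices to prove that $|H|\ge2m'K^{1.97}$, so suppose the contrary.

No regular gate has two regular parents, since this would be a relation of
length $3$. Suppose that two regular gates have a common parent in $H$ and
that their other parents are regular. Eliminating the common parent gives a
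relation of length at most $4$, in which the later of the two gates does not
cancel. This is impossible as well. So at most $|H|$ regular gates have a
regular parent, and at least $\frac34m'K^2$ regular gates have both parents
in $H$.

Define a graph whose vertices are the non-zero scalar multiples of the
elements of $H$. For each regular gate $\alpha s+\beta s'$ with $s,s'\in H$
put an edge between $\alpha s$ and $-\beta s'$. The difference of its ends is
a non-zero multiple of the form of the corresponding cell. Let $\Gamma_b$ be
the set of edges coming from the block $b$. As $|\Gamma_b|\le K^2$, at least
$m'/2$ blocks satisfy $|\Gamma_b|\ge K^2/2$.

The \emph{rank} of a set of edges is the size of a largest forest in it. It
is at most $q|H|$. Build a set $X$ of $\lfloor m'/(4k)\rfloor$ blocks
greedily, always adding a block which increases the rank of
$\Gamma_X=\bigcup_{b\in X}\Gamma_b$ most. The rank is submodular, so the
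successive increments do not increase. Hence any further block would raise
the rank of $\Gamma_X$ by at most
\[ r=\frac{q|H|}{|X|+1}\le\frac{4kq|H|}{m'}<8qK^{1.98} . \]
The spaces $\cL_b$ form a direct sum, so at most $\dim U_X\le m'/4$ of them
meet $U_X$ non-trivially. We can therefore fix a block $b$ with
$|\Gamma_b|\ge K^2/2$ and $\cL_b\cap U_X=0$.

Apply Lemma \ref{generic} to the single map $\cF\to W/U_X$ induced by
$\Lambda_b$. After deleting at most $2RK$ edges from $\Gamma_b$, we are left
with a set $\Gamma$ of at least $K^2/4$ edges whose forms satisfy no relation
of length at most $\rho$ modulo $U_X$. Now contract all edges of $\Gamma_X$.
Vertices which are identified are congruent modulo $U_X$. So in the
contracted graph $\Gamma$ has no cycle of length at most $\rho=400$, and in
particular no loops or parallel edges. Its rank there is at most $r$, so it
touches at most $2r$ vertices.

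A graph on $v$ vertices without cycles of length at most $400$ has at most
$v^{1.005}+v$ edges. Indeed, otherwise it has a subgraph with minimum degree
greater than $v^{1/200}+1$, in which a ball of radius $200$ contains more
than $v$ vertices. We conclude that
\[ K^2/4\le2\,(16qK^{1.98})^{1.005}=O(K^{1.99}), \]
which is false for large $n$.
\end{proof}

Compare Lemma \ref{hard} with (\ref{members}). Since $N=3K^2$ and
$R=O(K^{0.02})$, we get
\[ g\ge N(m-m')+m'\bigl(2K^2+K^{1.97}-2RK\bigr)-2mn
   \ge m\,\bigl(2K^2+K^{1.96}\bigr). \]
Now Proposition \ref{lower} follows from (\ref{split}).
\end{proof}

We have $2kK+1=2K^{1.01}+1\le K^{1.96}$, so Propositions \ref{upper} and
\ref{lower} prove Theorem \ref{thm1}.

\section*{Arbitrary fields}

Combining Theorem \ref{thm1} with the classical argument, we can say exactly
when linear circuits suffice.

\begin{Thm}\label{thm2}
The equality $C(A)=L(A)$ holds for all matrices $A$ over a field $\F$ if and
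only if $\F$ is infinite.
\end{Thm}

\begin{proof}
If $\F$ is finite, take $m=1$ in Theorem \ref{thm1}. If $\F$ is infinite,
then every member $s$ of a circuit is given by a unique polynomial. Let
$\bar s$ be its homogeneous part of degree $1$. We have
$\overline{\alpha s+\beta s'}=\alpha\bar s+\beta\bar s'$ and
$\overline{ss'}=s'(0)\bar s+s(0)\bar s'$. So the forms $\bar s$ make up a
linear circuit with the same number of gates, and it computes every linear
form that the original circuit computes.
\end{proof}

Over any field, the same argument applies to circuits which compute the
coordinates of $Ax$ as formal polynomials, even if constants are admitted.
So over $\F_q$ the matrices $A^{\oplus m}$ are cheaper by a constant factor
as maps than as systems of polynomials. For $q=2$ the argument also shows
that negations and constants do not make XOR circuits smaller.

\section*{Connection to previous results}

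\subsection*{The field of two elements}

The closest earlier work is \cite{NL}, to which the inequality $C(A)<L(A)$
over $\F_2$ is due. Two features of our proof are also present there. A
product is used to obtain a linear form, with its non-linear part removed
elsewhere in the circuit, and the lower bound concerns only the gates that a
linear circuit spends beyond a fixed number, as in (\ref{split}). In
\cite{NL} those gates are bounded by counting. Here they are bounded by
Lemmas \ref{rank}--\ref{hard}, which work for products of degree $q$ and
control the sharing of gates among arbitrarily many copies of one matrix. We
do not claim a larger numerical gap for $q=2$.

\subsection*{The tools}

Lower bounds for linear circuits by transposition, and by the absence of
short cycles in a graph formed by the gates, go back to Chashkin \cite{Ch}.
Lemma \ref{affine} is a standard property of the bias of multilinear maps,
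see Lovett \cite{Lo}. Lemma \ref{rank} is in essence a weak special case of
the comparison between analytic rank and partition rank, for which see Janzer
\cite{Ja} and Mili\'cevi\'c \cite{Mi}. We gave a direct proof because little
is needed.

\subsection*{The size of the gap}

Our constant $\varepsilon(q)$ is very small and depends on $q$. The block $A$
comes from a probabilistic argument, although for each field it is a single
finite object. We have not determined whether $L(A)/C(A)$ is unbounded over
some finite field.

\end{document}
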